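\documentclass{amsart}
\usepackage{amssymb,stmaryrd}
\usepackage{tikz-cd}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{example}[subsection]{Example}
\newtheorem{remark}[subsection]{Remark}

\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\ob}{ob}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\op}{\mathrm{op}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\set}{\mathbf{Set}}
\newcommand{\spaces}{\mathbf{CGWH}}
\newcommand{\rlp}[1]{{#1}^{\boxslash}}
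\newcommand{\llp}[1]{{}^{\boxslash}{#1}}

\title[Right-induced model structures]{Right-induced model structures without cofibrant generation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 18N40; Secondary 55U35, 18A40}

\begin{document}

\begin{abstract}
Let $F\colon\N\to\M$ be a functor from a bicomplete category to a model category, with adjoints $L\dashv F\dashv R$ such that $(FL,FR)$ is a Quillen adjunction. Drummond-Cole and Hackney showed that the right-induced model structure on $\N$ exists if $\M$ is cofibrantly generated. We show that, for arbitrary $\M$, it exists if and only if either one of the two weak factorization systems of $\M$ lifts. We then replace cofibrant generation by a closure property of acyclic fibrations which involves neither generators nor functorial factorizations. Examples include model categories with only one of the two generating sets, additive model categories with all objects fibrant, and the Str\o m model structure on compactly generated spaces. Some hypothesis is needed: diagrams of a given shape have a projective model structure over every model category if and only if the shape is equivalent to a direct category.
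\end{abstract}

\maketitle

\section{Introduction}

Let $F\colon\N\to\M$ be a functor from a bicomplete category to a model category. One often wants a model structure on $\N$ whose weak equivalences and fibrations are detected by $F$. Drummond-Cole and Hackney \cite[Theorem 2.3]{DCH} proved that this \emph{right-induced} structure exists, and makes $F$ both left and right Quillen, under two hypotheses. The first is that $F$ has adjoints $L\dashv F\dashv R$ for which $(FL,FR)$ is a Quillen adjunction; this is forced by the conclusion. The second is that $\M$ is cofibrantly generated. This paper is about how much of the second hypothesis is needed.

Our main result (Theorem~\ref{thm:main}) has two parts. Over a completely arbitrary model category, the right-induced structure exists if and only if \emph{one} of the two weak factorization systems lifts along $F$, and it does not matter which. Furthermore, the structure always exists if $\M$ is \emph{convergent}. This means that acyclic fibrations over a fixed base are closed under colimits of chains of acyclic cofibrations, for chains of some one length. Cofibrantly generated model categories are convergent, and in fact either generating set suffices without the other (Corollary~\ref{cor:one set}).

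The established lifting theorems place conditions on both weak factorization systems. Kan's theorem \cite[Theorem 11.3.2]{Hirschhorn}, on which \cite{DCH} rests, needs two generating sets. The theorem of Hess, K\k{e}dziorek, Riehl and Shipley \cite{HKRS}, as corrected in \cite{GKR}, needs two accessible factorizations and locally presentable categories. Later work on adjoint strings stays in these settings: Hackney and Rovelli \cite{HR} treat left-induced structures over accessible model categories, and \cite{DLLTZ} lifts cofibrantly generated abelian model structures along Frobenius functors. Theorem~\ref{thm:main} applies over every left or right Bousfield localization of a cofibrantly generated model category, every additive model category with all objects fibrant, Lack's model structure on any bicomplete 2-category, and Str\o m's model structure on compactly generated spaces. Combined with \cite{GKR}, it also shows that one accessible factorization is enough, with no presentability assumption on $\N$.

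The statement one would most like is the criterion of \cite{DCH} with no hypothesis on $\M$ at all. This is false, and for the basic family of examples we determine exactly where it fails. The projective model structure on $\M^{\cC}$ is classically known to exist for all $\M$ when $\cC$ is a direct category. In Theorem~\ref{thm:direct} we prove the converse, up to equivalence of categories. A single model category is a counterexample for all other shapes at once. It has functorial factorizations, and each of its objects is small relative to the cofibrations.

\section{Adjoint strings over arbitrary model categories}

Model categories are bicomplete and locally small, and their factorizations are not assumed to be functorial. For a class of maps $K$, we write $\rlp{K}$ and $\llp{K}$ for the maps with the right, respectively left, lifting property against $K$. If $\lambda$ is a (nonzero) limit ordinal, a \emph{$\lambda$-sequence} is a diagram $(A_\alpha)_{\alpha<\lambda}$ which is continuous at limit ordinals, and $A_\lambda$ denotes its colimit. It is a sequence of cofibrations if each $A_\alpha\to A_{\alpha+1}$ is a cofibration. Smallness is understood as in \cite[\S10.4]{Hirschhorn}.

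Throughout this section $\M$ is a model category, $\N$ is a bicomplete category, and $F\colon\N\to\M$ has a left adjoint $L$ and a right adjoint $R$. Thus $F$ preserves all limits and colimits, and $FL\dashv FR$.

\begin{definition}
A map $f$ of $\N$ is a \emph{weak equivalence}, \emph{fibration} or \emph{acyclic fibration} if $Ff$ is one. It is a \emph{cofibration} if it has the left lifting property against the acyclic fibrations. If these classes form a model structure, it is called \emph{right-induced}. A weak factorization system $(\cL,\cR)$ on $\M$ \emph{lifts} along $F$ if every map of $\N$ factors as a map in $\llp{(F^{-1}\cR)}$ followed by a map in $F^{-1}\cR$.
\end{definition}

\begin{definition}\label{def:convergent}
An \emph{acyclic $\lambda$-sequence} over an object $Y$ of $\M$ is a $\lambda$-sequence $(B_\alpha)$ of acyclic cofibrations in $\M/Y$ such that $B_\alpha\to Y$ is an acyclic fibration whenever $\alpha$ is zero or a successor. We call $\M$ \emph{convergent} if there is a limit ordinal $\lambda$ such that, for every $Y$ and every acyclic $\lambda$-sequence over $Y$, the map $B_\lambda\to Y$ is a fibration.
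\end{definition}

The map $B_\lambda\to Y$ is always a weak equivalence, because $B_0\to B_\lambda$ is an acyclic cofibration.

The sequences that arise in practice are not acyclic. The next lemma exhibits their colimits as retracts of colimits of acyclic ones. It adapts the device by which smallness is extended from cell complexes to cofibrations in \cite[Theorem 10.5.27]{Hirschhorn}.

\begin{lemma}\label{lem:retract}
Let $(A_\alpha)$ be a $\lambda$-sequence of cofibrations in $\M/Y$. Suppose that each $A_\alpha\to A_{\alpha+1}$ factors in $\M/Y$ through an object $Z_\alpha$ for which $Z_\alpha\to Y$ is an acyclic fibration. Then $A_\lambda$ is a retract, in $\M/Y$, of the colimit of an acyclic $\lambda$-sequence. In particular, $A_\lambda\to Y$ is a weak equivalence.
\end{lemma}

\begin{proof}
We work in $\M/Y$. We construct a $\lambda$-sequence $(B_\alpha)$ together with factorizations
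\[
A_\alpha\xrightarrow{\ i_\alpha\ }B_\alpha\xrightarrow{\ r_\alpha\ }A_{\alpha+1}
\]
of the structure maps, natural in $\alpha$. Start with $B_0=Z_0$.

Given the data at $\alpha$, let $P=B_\alpha\amalg_{A_\alpha}A_{\alpha+1}$, and let $r\colon P\to A_{\alpha+1}$ be induced by $r_\alpha$ and the identity. Factor $P\to Y$ as a cofibration $P\to B_{\alpha+1}$ followed by an acyclic fibration, and choose a lift in the diagram
\[
\begin{tikzcd}
P\ar[r,"r"]\ar[d]&A_{\alpha+1}\ar[r]&Z_{\alpha+1}\ar[d]\\
B_{\alpha+1}\ar[rr]\ar[urr,dashed]&&Y.
\end{tikzcd}
\]
Let $r_{\alpha+1}$ be this lift followed by $Z_{\alpha+1}\to A_{\alpha+2}$. Let $i_{\alpha+1}$ and the structure map $B_\alpha\to B_{\alpha+1}$ be the two restrictions of $P\to B_{\alpha+1}$. The pushout square gives naturality of $i$. The upper triangle, restricted to $B_\alpha$, gives naturality of $r$; restricted to $A_{\alpha+1}$, it shows that $r_{\alpha+1}i_{\alpha+1}$ is the structure map. The map $B_\alpha\to P\to B_{\alpha+1}$ is a composite of two cofibrations.

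At a limit ordinal $\beta\le\lambda$, put $B_\beta=\colim_{\alpha<\beta}B_\alpha$. The maps already constructed induce $i_\beta\colon A_\beta\to B_\beta$ and $\bar r_\beta\colon B_\beta\to A_\beta$ with $\bar r_\beta i_\beta=\id$. If $\beta<\lambda$, let $r_\beta$ be $\bar r_\beta$ followed by $A_\beta\to A_{\beta+1}$. If $\beta=\lambda$, we have the desired retraction.

It remains to see that the cofibrations $B_\alpha\to B_{\alpha+1}$ are acyclic. By two-out-of-three, it is enough that every $B_\alpha\to Y$ be a weak equivalence. At zero and at successors this holds by construction. At a limit ordinal $\beta$ it follows by induction, since $B_0\to B_\beta$ is then a transfinite composite of acyclic cofibrations.
\end{proof}

\begin{lemma}\label{lem:factor}
Let $f\colon X\to Y$ be a map of $\N$.
\begin{enumerate}
\item If $FL$ preserves cofibrations, then $f=wi$, where $i$ and $Fi$ are cofibrations and $w$ is a weak equivalence. If in addition $\M$ is convergent, then $w$ can be taken to be an acyclic fibration.
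\item If $FL$ preserves acyclic cofibrations, then $f=pw$, where $w$ is a weak equivalence and $p$ is a fibration.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Fix a limit ordinal $\lambda$, taken as in Definition~\ref{def:convergent} if $\M$ is convergent. We build a $\lambda$-sequence in $\N/Y$ with $X_0=X$, taking colimits at limit ordinals. Given $X_\alpha$, factor $FX_\alpha\to FY$ in $\M$ as a cofibration $k_\alpha\colon FX_\alpha\to Z_\alpha$ followed by an acyclic fibration, and form the pushout along the counit
\[
\begin{tikzcd}
LFX_\alpha\ar[r]\ar[d,"Lk_\alpha"']&X_\alpha\ar[d]\\
LZ_\alpha\ar[r]&X_{\alpha+1}.
\end{tikzcd}
\]
The map $X_{\alpha+1}\to Y$ is induced by $X_\alpha\to Y$ and the adjunct of $Z_\alpha\to FY$. Let $i\colon X\to X_\lambda$ and $w\colon X_\lambda\to Y$ be the resulting maps.

Each $Lk_\alpha$ is a cofibration by adjunction, so $i$ is a cofibration. Since $F$ preserves colimits, $(FX_\alpha)$ is a $\lambda$-sequence whose steps are pushouts of the cofibrations $FLk_\alpha$. In particular $Fi$ is a cofibration. Transposing the square shows that $FX_\alpha\to FX_{\alpha+1}$ factors through $Z_\alpha$ over $FY$. By Lemma~\ref{lem:retract}, $Fw$ is a retract of $B_\lambda\to FY$ for an acyclic $\lambda$-sequence $(B_\alpha)$. So $Fw$ is a weak equivalence, and it is also a fibration if $\M$ is convergent.

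(2) The hypothesis says that $FR$ preserves fibrations. The functor $F^{\op}$ has left adjoint $R^{\op}$, and $F^{\op}R^{\op}$ preserves the cofibrations of $\M^{\op}$. Applying (1) to $F^{\op}$, we obtain $f=pw$ with $Fw$ a weak equivalence and $Fp$ a fibration of $\M$.
\end{proof}

Factorizations in which one factor is merely a weak equivalence are the basis of Thomason's approach to diagram categories \cite{Weibel}. Here they allow us to pass from one weak factorization system to the other. One direction needs only half of the Quillen condition, and uses a standard way of combining two factorizations (compare \cite[\S3]{Lack}).

\begin{lemma}\label{lem:half}
Suppose that $FL$ preserves acyclic cofibrations. If the (cofibration, acyclic fibration) system of $\M$ lifts along $F$, then the right-induced model structure exists.
\end{lemma}

\begin{proof}
The two-out-of-three and retract axioms are clear. One lifting axiom holds by definition and one factorization axiom by hypothesis.

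Given a map $f$, write $f=pw$ by Lemma~\ref{lem:factor}(2), and then $w=qi$ with $i$ a cofibration and $q$ an acyclic fibration. Then $i$ is a weak equivalence and $pq$ is a fibration. This is the other factorization.

Finally, consider a lifting problem for a map $i\colon A\to B$ which is both a cofibration and a weak equivalence, against a fibration. Fibrations are stable under pullback, so we may assume that the problem consists of a fibration $p\colon X\to B$ and a map $a\colon A\to X$ with $pa=i$. By Lemma~\ref{lem:factor}(2), factor $a$ as a weak equivalence $a'\colon A\to X'$ followed by a fibration $p'\colon X'\to X$. The fibration $pp'$ is acyclic by two-out-of-three. Hence there is $s\colon B\to X'$ with $si=a'$ and $pp's=\id$, and $p's$ solves the problem.
\end{proof}

If $\M$ has a set $I$ of generating cofibrations and $LI$ permits the small object argument, then the system in Lemma~\ref{lem:half} lifts. So the existence statement of \cite[Lemma 2.2]{DCH} does not require generating acyclic cofibrations. With the full Quillen condition we obtain the following.

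\begin{theorem}\label{thm:main}
Let $\M$ be any model category, $\N$ a bicomplete category, and $F\colon\N\to\M$ a functor with adjoints $L\dashv F\dashv R$ such that $(FL,FR)$ is a Quillen adjunction. The following are equivalent.
\begin{enumerate}
\item The right-induced model structure on $\N$ exists.
\item The (cofibration, acyclic fibration) system of $\M$ lifts along $F$.
\item The (acyclic cofibration, fibration) system of $\M$ lifts along $F$.
\item Every weak equivalence of $\N$ factors as a cofibration followed by an acyclic fibration.
\end{enumerate}
When these conditions hold, $F$ is both a left and a right Quillen functor. They hold whenever $\M$ is convergent, and in that case $\N$ is convergent as well.
\end{theorem}

\begin{proof}
Since $FR$ is right Quillen, $R$ preserves fibrations and acyclic fibrations. By adjunction, $F$ preserves cofibrations, and it sends maps with the left lifting property against all fibrations to acyclic cofibrations. In particular, under (1) the functor $F$ is left Quillen; it is right Quillen by definition.

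Clearly (1) implies (3). Assume (3), and factor a weak equivalence as $pj$, where $p$ is a fibration and $j$ has the left lifting property against all fibrations. Then $j$ is a cofibration, and it is a weak equivalence by the first paragraph. So $p$ is acyclic, which proves (4). To deduce (2) from (4), factor a map as $wi$ by Lemma~\ref{lem:factor}(1) and apply (4) to $w$. Lemma~\ref{lem:half} shows that (2) implies (1).

If $\M$ is convergent, then (2) holds by Lemma~\ref{lem:factor}(1). The functor $F$ preserves acyclic $\lambda$-sequences and their colimits and reflects fibrations, so $\N$ is convergent.
\end{proof}

If $\M$ is convergent and has functorial factorizations, then the factorizations just constructed on $\N$ are functorial too.

Smallness gives one way to check convergence. The test maps may form a proper class, and they need not generate either weak factorization system.

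\begin{proposition}\label{prop:test}
Suppose there are a class $K$ of cofibrations of $\M$ and a cardinal $\kappa$ such that
\begin{enumerate}
\item the domain of each map in $K$ is $\kappa$-small relative to the acyclic cofibrations, and
\item every weak equivalence in $\rlp{K}$ is a fibration.
\end{enumerate}
Then $\M$ is convergent.
\end{proposition}

\begin{proof}
Let $\lambda\ge\kappa$ be an infinite regular cardinal and $(B_\alpha)$ an acyclic $\lambda$-sequence over $Y$. In a lifting problem for a map of $K$ against $B_\lambda\to Y$, the top map factors through some $B_{\alpha+1}$. The problem can be solved there, because $B_{\alpha+1}\to Y$ is an acyclic fibration. So the weak equivalence $B_\lambda\to Y$ lies in $\rlp{K}$.
\end{proof}

\begin{corollary}\label{cor:one set}
Suppose there is a set $K$ of maps of $\M$ which permits the small object argument, and such that $\rlp{K}$ is either the class of acyclic fibrations or the class of fibrations. Then $\M$ is convergent. Hence the right-induced model structure on $\N$ exists whenever $(FL,FR)$ is a Quillen adjunction.
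\end{corollary}

\begin{proof}
By \cite[Theorem 10.5.27]{Hirschhorn}, the domains of $K$ are small relative to $\llp{(\rlp{K})}$. In both cases this class contains the acyclic cofibrations. As $K$ is a set, one cardinal serves for all the domains, and Proposition~\ref{prop:test} applies.
\end{proof}

In this situation $\rlp{(LK)}=F^{-1}(\rlp{K})$, and $LK$ permits the small object argument because $F$ preserves colimits, cofibrations and acyclic cofibrations. So $\N$ inherits whichever generating set $\M$ has. When $\M$ has both, we recover \cite[Theorem 2.3]{DCH} in full.

\begin{remark}
The hypotheses of the equivalence in Theorem~\ref{thm:main} are self-dual. Under them, the \emph{left}-induced structure, discussed in \cite[Remark 2.5]{DCH} and \cite{HR}, exists if and only if either weak factorization system lifts in the dual sense. This happens whenever $\M^{\op}$ is convergent.
\end{remark}

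We turn to examples of base categories which the theorem covers.

\subsection{Bousfield localizations}\label{sec:localizations}
Consider two model structures on $\M$ with the same cofibrations, or with the same fibrations, and suppose that $(FL,FR)$ is a Quillen adjunction for both. They share a weak factorization system, so by Theorem~\ref{thm:main} one lifts along $F$ if and only if the other does.

Moreover, by Corollary~\ref{cor:one set}, any left or right Bousfield localization of a cofibrantly generated model category is convergent. It may be a localization at a proper class, and nothing needs to be known about how it was constructed. For instance, every model structure on a presheaf category whose cofibrations are the monomorphisms is convergent.

\subsection{Additive categories}\label{sec:additive}
Suppose that the underlying category of $\M$ is additive. We claim that $\M$ is convergent, with $\lambda=\omega$, provided that every countable coproduct of objects which are cofibrant, fibrant and weakly equivalent to zero is again fibrant.

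Let $(B_n)$ be an acyclic $\omega$-sequence over $Y$. Lifting $B_n\to B_{n+1}$ against $B_n\to Y$ gives a retraction over $Y$. Thus $B_{n+1}\cong B_n\oplus C_n$, where $C_n$ maps to $Y$ by zero. The map $0\to C_n$ is a pushout of $B_n\to B_{n+1}$, hence an acyclic cofibration. The object $C_n$ is a retract of the kernel of $B_{n+1}\to Y$, hence fibrant. So $C=\bigoplus_n C_n$ is fibrant, and $B_\omega\cong B_0\oplus C\to B_0\to Y$ is a composite of fibrations.

In particular, every additive model category with all objects fibrant is convergent. This includes all the relative model structures on chain complexes of Christensen and Hovey \cite{CH}. One of these is the structure on complexes of abelian groups whose weak equivalences are the chain homotopy equivalences, which they show is not cofibrantly generated.

\subsection{2-categories}
Let $\M$ be a complete and cocomplete 2-category. By \cite[Theorem 3.3]{Lack}, it has a model structure with all objects cofibrant, in which $p$ is a weak equivalence (resp.\ fibration) if every functor $\M(D,p)$ is an equivalence (resp.\ isofibration) of categories. Let $K$ be the class of all maps out of the initial object. If $p$ is a weak equivalence in $\rlp{K}$, then each $\M(D,p)$ is an equivalence which is surjective on objects, hence an isofibration. So $\M$ is convergent by Proposition~\ref{prop:test}.

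If $L\dashv F\dashv R$ are 2-adjunctions, then $\M(D,FRp)\cong\M(FLD,p)$, so $FR$ is automatically right Quillen. Lack's model structure therefore lifts along every 2-functor with both 2-adjoints and bicomplete domain. The lifting theorem of \cite[\S4]{Lack} allows more general 2-monads, but needs a locally presentable base.

\subsection{The Str\o m model structure}
The category $\spaces$ of compactly generated weak Hausdorff spaces has a model structure consisting of the homotopy equivalences, Hurewicz fibrations and Hurewicz cofibrations \cite[\S17.1]{MP}. We check that it is convergent, with $\lambda=\omega$, by the familiar method of extending path-lifting functions.

Let $(B_n)$ be an acyclic $\omega$-sequence over $Y$. For $n\le\omega$, let $N_n=B_n\times_Y Y^{[0,1]}$, formed using evaluation at $0$. The map $B_n\to Y$ is a fibration if and only if there is a map $h_n\colon N_n\times[0,1]\to B_n$ such that $h_n(b,\gamma,-)$ is a lift of $\gamma$ starting at $b$. The subspace $N_n\subseteq N_{n+1}$ is the preimage of $B_n$ under the fibration $N_{n+1}\to B_{n+1}$. The pullback of a closed cofibration along a fibration is a cofibration \cite[Theorem 12]{Strom}, \cite[\S1.3]{MP}, so
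\[
N_{n+1}\times\{0\}\ \cup\ N_n\times[0,1]\ \longrightarrow\ N_{n+1}\times[0,1]
\]
is an acyclic cofibration. Lifting it against $B_{n+1}\to Y$, we can choose $h_{n+1}$ to extend $h_n$ for each finite $n$. Now $N_\omega$ is a closed subspace of $B_\omega\times Y^{[0,1]}=\colim_n(B_n\times Y^{[0,1]})$, a colimit along closed inclusions, so $N_\omega=\colim_nN_n$. The $h_n$ therefore assemble to a continuous map $h_\omega$, as required.

For a topological monoid $G$, the forgetful functor from $G$-spaces has both adjoints, and $FL=G\times(-)$ preserves Hurewicz cofibrations and homotopy equivalences. So $G$-spaces form a model category whose weak equivalences and fibrations are the underlying homotopy equivalences and Hurewicz fibrations, with no condition on $G$.

Recall that $\spaces$ is not locally presentable. Its product with the last example of \S\ref{sec:additive} is thus a convergent model category which is neither accessible nor cofibrantly generated.

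\subsection{One accessible factorization}
Suppose that $\M$ is locally presentable and that one of its two weak factorization systems, say $(\cL,\cR)$, is realized by an accessible functorial factorization. We claim that the right-induced structure exists whenever $(FL,FR)$ is a Quillen adjunction, for any bicomplete $\N$. By Theorem~\ref{thm:main}, it suffices to lift $(\cL,\cR)$.

The monad $T=FL$ preserves colimits, so its category of algebras $\M^T$ is locally presentable \cite[2.78]{AR} and the forgetful functor $U\colon\M^T\to\M$ creates colimits. Accessible weak factorization systems lift along right adjoints between locally presentable categories \cite[Theorem 2.6]{GKR}, so $(\cL,\cR)$ lifts along $U$. The comparison functor $\Phi\colon\N\to\M^T$ satisfies $U\Phi=F$ and preserves colimits. Since $F$ preserves coequalizers, $\Phi$ has a left adjoint $\Psi$ with invertible unit; this is the first half of Beck's theorem \cite[\S3.3]{BW}.

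Given $X\to Y$ in $\N$, take a lifted factorization $\Phi X\to Z\to\Phi Y$ and put $X'=X\amalg_{\Psi\Phi X}\Psi Z$. Then $X\to X'$ lies in $\llp{(F^{-1}\cR)}$ by adjunction. Since $\Phi$ preserves the pushout and inverts the counit $\Psi\Phi X\to X$, we have $\Phi X'\cong Z$ over $\Phi Y$. So $X'\to Y$ lies in $F^{-1}\cR$.

\section{Functor categories}

Let $\cC$ be a small category and $\M$ a model category. The restriction functor $F\colon\M^{\cC}\to\prod_{\ob\cC}\M$ has both adjoints, and
\[
(FLA)(c)=\coprod_{d\to c}A(d).
\]
Thus $FL$ is left Quillen for the product model structure, whatever $\M$ and $\cC$ are. The right-induced structure is the \emph{projective} model structure.

\begin{corollary}\label{cor:projective}
If $\M$ is convergent, then the projective model structure on $\M^{\cC}$ exists for every small category $\cC$. For general $\M$, its existence depends only on the class of cofibrations of $\M$, and also only on the class of fibrations.
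\end{corollary}

\begin{proof}
A power of a convergent model category is convergent, so Theorem~\ref{thm:main} gives the first statement. The second is a case of \S\ref{sec:localizations}.
\end{proof}

\begin{example}
Let a group $G$ act on $\cC$, let $\cK$ be bicomplete, and let $\iota\colon\cC\to\cC\rtimes G$ be the inclusion into the semidirect product. By \cite[Lemma 4.2]{DCH}, the endofunctor $\iota^*\iota_!$ of $\cK^{\cC}$ is the coproduct of the functors $g^*$ for $g\in G$. So any convergent model structure on $\cK^{\cC}$ for which all the $g^*$ are left Quillen lifts to $\cK^{\cC\rtimes G}$. This extends the second case of \cite[Theorem 4.3]{DCH}.
\end{example}

Recall that $\cC$ is \emph{direct} if there is an ordinal-valued function on its objects which every non-identity morphism strictly increases. For such $\cC$, the projective structure exists over any model category \cite[Theorem 5.1.3]{Hovey}; the proof factors latching maps inductively and does not need functorial factorizations. Gaucher \cite{Gaucher} allows morphisms which preserve degree, assuming that the projective structure exists in each degree. The rest of this section shows that, without some such assumption, direct categories are the only possibility.

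The idea is to make the construction of Lemma~\ref{lem:factor} diverge by Cantor's theorem. In the category below, a fibrant object has a witness for each subset of a set $U$, and two different witnesses for the same subset call for a further element of $U$. For a single object the process stops, because we can add just one witness for each new subset. In a diagram, the structure maps supply second witnesses.

\begin{definition}
An object of the category $\cE$ consists of three sets $S$, $U$, $V$ and two relations
\[
\rho\subseteq S\times\mathcal{P}(U)\times V,\qquad \tau\subseteq V\times V\times U,
\]
where $\mathcal{P}$ denotes the power set, such that $\tau$ contains every \emph{diagonal} triple $(v,v,u)$. A morphism is a triple of functions preserving both relations, subsets of $U$ being sent to their images. We say that $v$ is a \emph{witness} for $(s,A)$ if $\rho(s,A,v)$. An object is \emph{saturated} if
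\begin{itemize}
\item[(S1)] every pair $(s,A)\in S\times\mathcal{P}(U)$ has a witness, and
\item[(S2)] whenever $v$ and $v'$ are witnesses for the same pair, there is $u\in U$ with $\tau(v,v',u)$.
\end{itemize}
\end{definition}

The category $\cE$ is locally small and bicomplete, with limits and colimits computed on the three underlying sets. In a limit, a tuple is related if all its projections are. In a colimit, the related tuples are the images of related tuples, together with the diagonal triples. A retract of a saturated object is saturated.

We pass from saturated objects to a weak factorization system by the usual construction for a class with enough injectives; see \cite{AHRT}.

\begin{lemma}\label{lem:E}
There is a model structure on $\cE$, with functorial factorizations, in which every map is a weak equivalence and the fibrant objects are the saturated ones. Every object is small relative to the cofibrations.
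\end{lemma}

\begin{proof}
Given $X=(S,U,V,\rho,\tau)$, enlarge it to an object $QX$ in three steps.
\begin{enumerate}
\item For each $s\in S$ and $A\subseteq U$, adjoin to $V$ a new witness $v_{s,A}$ for $(s,A)$.
\item For each ordered pair $(v,v')$ of elements which are now witnesses for a common pair, adjoin to $U$ a new element $u_{v,v'}$ with $\tau(v,v',u_{v,v'})$. Call the resulting set $U'$.
\item For each $s\in S$ and $A\subseteq U'$ with $A\not\subseteq U$, adjoin a new witness $v_{s,A}$ for $(s,A)$.
\end{enumerate}
No other tuples are added to the relations, apart from diagonal triples. A morphism $f$ extends by $v_{s,A}\mapsto v_{fs,fA}$ and $u_{v,v'}\mapsto u_{fv,fv'}$. This makes sense in step (3) because new elements of $U'$ go to new elements. So $Q$ is a functor, and the inclusion $\eta\colon X\to QX$ is natural.

The object $QX$ clearly satisfies (S1). If $A\subseteq U$, then all witnesses for $(s,A)$ are present after step (1), and step (2) provides the elements required by (S2). If $A\not\subseteq U$, then $(s,A)$ has a unique witness $v$, and $\tau(v,v,u)$ holds for any $u\in A$. Hence $QX$ is saturated. Moreover, any map from $X$ to a saturated object extends along $\eta$, by using (S1), (S2) and (S1) in the target for the three steps.

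Let $\cL$ be the class of maps with the left lifting property against $Z\to1$ for all saturated $Z$, and let $\cR=\rlp{\cL}$. Then $\cL=\llp{\cR}$. A map $f\colon X\to Y$ factors functorially as
\[
X\xrightarrow{(\eta,f)}QX\times Y\longrightarrow Y.
\]
The first map is in $\cL$, since $\eta$ factors through it. The second is a pullback of $QX\to1$, so it is in $\cR$. Thus $(\cL,\cR)$ is a weak factorization system, and declaring all maps to be weak equivalences gives a model structure. Saturated objects are fibrant by definition. A fibrant object $X$ is a retract of $QX$, hence saturated.

Finally, a cofibration with domain $X$ is injective on all three sets, because $\eta\colon X\to QX$ extends along it. So the colimit of a $\lambda$-sequence of cofibrations is an increasing union, both of sets and of relations. It follows that an object is $\kappa$-small relative to the cofibrations for any infinite $\kappa$ exceeding the cardinalities of its three sets and two relations.
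\end{proof}

The next lemma is the source of second witnesses.

\begin{lemma}\label{lem:shape}
Suppose that the small category $\cC$ is not equivalent to a direct category. Then there are an objectwise surjection $q\colon\Lambda\to\Sigma$ in $\set^{\cC}$ and morphisms $b_n\colon c_{n+1}\to c_n$, for $n\ge0$, with the following property. If $D\subseteq\Lambda(c_{n+1})$ is invariant under $\aut(c_{n+1})$ and $q(D)=\Sigma(c_{n+1})$, then there are $\ell,\ell'\in D$ with
\[
b_n\ell\ne b_n\ell'\qquad\text{and}\qquad q(b_n\ell)=q(b_n\ell').
\]
\end{lemma}

\begin{proof}
Suppose first that some object $c$ has an automorphism $g\ne\id$. Take $c_n=c$ and $b_n=\id$. Let $\Lambda=\cC(c,-)$, and let $\Sigma$ be its quotient by the action of $\aut(c)$ by precomposition. A set $D$ as in the statement contains an element $\ell$ over the class of $\id_c$, that is, an automorphism. Take $\ell'=g\ell$.

Suppose next that there is an infinite chain of morphisms $b_n\colon c_{n+1}\to c_n$, none of which is a split monomorphism. Let $\Lambda(c)$ be the set of pairs $(e,a)$ with $e\in\{0,1\}$ and $a$ a morphism with target $c$, and let $\cC$ act by postcomposition. Form $\Sigma$ by identifying $(0,a)$ with $(1,a)$ whenever $a$ is not a split monomorphism. This is compatible with the action, because if $fa$ is a split monomorphism then so is $a$. A set $D$ as in the statement contains both $\ell=(0,\id)$ and $\ell'=(1,\id)$, and these have the required property.

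It remains to show that one of the two cases occurs. Suppose not, and replace $\cC$ by a skeleton. Then every isomorphism is an identity. A non-identity idempotent is not a monomorphism, so it would give a constant chain as in the second case. Hence all idempotents are identities. It follows that every split monomorphism is invertible, and so is an identity. There is therefore no infinite chain $c_0\leftarrow c_1\leftarrow\cdots$ of non-identity morphisms. The relation ``there is a non-identity morphism $d\to c$'' is then well-founded, and its rank function makes $\cC$ direct, a contradiction.
\end{proof}

\begin{theorem}\label{thm:direct}
For a small category $\cC$, the following are equivalent.
\begin{enumerate}
\item The category $\cC$ is equivalent to a direct category.
\item The projective model structure on $\M^{\cC}$ exists for every model category $\M$.
\item The projective model structure on $\cE^{\cC}$ exists, for the model category $\cE$ of Lemma~\ref{lem:E}.
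\end{enumerate}
\end{theorem}

\begin{proof}
An equivalence of shapes induces an equivalence of functor categories which respects objectwise fibrations and weak equivalences. So (1) implies (2) by the classical result recalled above, and (2) clearly implies (3). Suppose that (3) holds and (1) fails, and take $q\colon\Lambda\to\Sigma$ and $(b_n)$ from Lemma~\ref{lem:shape}.

Let $X\in\cE^{\cC}$ be the diagram with underlying sets $X(c)=(\Sigma(c),\varnothing,\varnothing)$. Choose a projective cofibration $j\colon X\to Z$ with $Z$ fibrant. Every $Z(c)$ is saturated. As all maps are weak equivalences, every map from $X$ to a diagram of saturated objects extends along $j$. Write $U_c$ for the second underlying set of $Z(c)$.

Choose an infinite cardinal $\mu$ with $|U_c|\le\mu$ for all $c$, and a set $H$ of cardinality $2^\mu$. Since $(2^\mu)^\mu=2^\mu$, there is a function $\gamma\colon\mathcal{P}(H)\to H$ which is injective on subsets of cardinality at most $\mu$. Define a diagram $W$ with underlying sets
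\[
W(c)=\bigl(\Sigma(c),\ H,\ \Lambda(c)\times H\bigr),
\]
where $\cC$ acts trivially on $H$, and with relations
\begin{align*}
\rho\bigl(s,B,(\ell,h)\bigr)&\iff q(\ell)=s\ \text{ and }\ h=\gamma(B),\\
\tau\bigl((\ell,h),(\ell',h'),u\bigr)&\iff \ell=\ell'\ \text{ or }\ u=h.
\end{align*}
The relation $\tau$ contains the diagonal triples, and the action of $\cC$ preserves both relations. Each $W(c)$ satisfies (S1) because $q$ is surjective, and (S2) by taking $u=h$. So the map $X\to W$ given by the identity of $\Sigma$ extends to a map $\varphi\colon Z\to W$.

Put $H_n=\varphi(U_{c_n})\subseteq H$. We claim that
\begin{equation}\label{eq:growth}
\gamma(B)\in H_n\quad\text{for every }B\subseteq H_{n+1}.
\end{equation}
Fix $B$, and let $A\subseteq U_{c_{n+1}}$ be its preimage under $\varphi$. Then $\varphi(A)=B$. The set $A$ is invariant under $\aut(c_{n+1})$, because $\varphi$ is natural and the action on $H$ is trivial. If $s\in\Sigma(c_{n+1})$ and $v$ is a witness for $(js,A)$ in $Z(c_{n+1})$, then $\varphi(v)=(\ell,\gamma(B))$ for some $\ell$ with $q(\ell)=s$. Let $D$ be the set of all $\ell$ arising in this way, as $s$ and $v$ vary. By (S1) we have $q(D)=\Sigma(c_{n+1})$. The set $D$ is invariant, since an automorphism $g$ carries witnesses for $(js,A)$ to witnesses for $(j(gs),A)$.

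Take $\ell,\ell'\in D$ as in Lemma~\ref{lem:shape}, arising from witnesses $v$ and $v'$, and put $t=q(b_n\ell)=q(b_n\ell')$. Then $b_nv$ and $b_nv'$ are both witnesses for $(jt,b_nA)$ in $Z(c_n)$. By (S2), there is $u\in U_{c_n}$ with $\tau(b_nv,b_nv',u)$. Applying $\varphi$ gives
\[
\tau\bigl((b_n\ell,\gamma(B)),\,(b_n\ell',\gamma(B)),\,\varphi(u)\bigr)
\]
in $W(c_n)$. Since $b_n\ell\ne b_n\ell'$, this forces $\varphi(u)=\gamma(B)$, which proves \eqref{eq:growth}.

As $|H_{n+1}|\le\mu$, the function $\gamma$ is injective on $\mathcal{P}(H_{n+1})$. So \eqref{eq:growth} gives $|H_n|\ge2^{|H_{n+1}|}>|H_{n+1}|$ for all $n$. This is an infinite descending sequence of cardinals, which is impossible.
\end{proof}

Dually, the injective model structure on $\M^{\cC}$ exists for every $\M$ if and only if $\cC^{\op}$ is equivalent to a direct category.

\begin{remark}
Taking $\cC$ to be any nontrivial group or monoid, or the poset $\omega^{\op}$, we see that the equivalent conditions of Theorem~\ref{thm:main} can fail. The single cardinal $\kappa$ in Proposition~\ref{prop:test} is also essential. Indeed, the class $K$ of all cofibrations of $\cE$ satisfies condition (2) there, and each of its domains is small relative to the cofibrations. Yet $\cE$ is not convergent, by Corollary~\ref{cor:projective}.

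Convergence is not necessary for a particular adjoint string, as diagrams in $\cE$ of direct shape show. We do not have an intrinsic description of the model categories over which every adjoint string satisfying the Quillen condition gives a right-induced structure.
\end{remark}

\end{document}
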